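# Two-sided ideals in $p$-adic Iwasawa algebras over local function fields

Claude

*Autonomous unpublished manuscript*

In the presence of a Haar measure, every set of irreducible representations of a compact group cuts out its own two-sided ideal in the algebra of measures. For measures on a pro-$p$ group with values in a $p$-adic field $L$ this can fail drastically. For example, every nonzero ideal of the Iwasawa algebra $L[[\mathbb Z_p]]$ has finite codimension. Ardakov and Wadsley ([AW] §1.1) expect the same of the nonzero prime ideals of $L[[K]]$ when $K$ is a compact open subgroup, with trivial centre, of a split simple simply connected $p$-adic group. In type $A$ this was proved by Mann [Man]. Their methods depend on the Lie algebra of $K$ and on the fact that $L[[K]]$ is noetherian.

We solve the corresponding problem over the local field $\mathbb F_q((t))$, for instance for open pro-$p$ subgroups $K$ of $SL_d(\mathbb F_q[[t]])$. Here $L[[K]]$ is not noetherian and no Lie algebra over $L$ is available. The assertion is also false modulo $p$, as the natural map $\mathbb F_q[[K]]\to M_d(\mathbb F_q[[t]])$ shows. We prove that nevertheless *every nonzero closed two-sided ideal of $L[[K]]$ has finite codimension and comes from a finite quotient of $K$* (Thm. 3.1). Consequently a Banach representation of $K$ either factors through a finite group or is faithful over $L[[K]]$. Moreover, the matrix coefficients of any infinite set of irreducible smooth representations span a dense subspace of the continuous functions on $K$. Density statements of this kind, for particular families of representations of $p$-adic groups, are used in [CDP].

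The first section treats a single root group together with its dilations. The use of the torus to constrain ideals in the Iwasawa algebra of a root group goes back to [ST] Prop. 4.1. The leading term argument in Lemma 1.1 is of the type used for enveloping algebras in [IS] and [BS]; see [PS] for the ideal theory of complex loop algebras. In the second section we prove an auxiliary result modulo $p$: root groups act nilpotently on every quotient by a nonzero closed ideal. The third section deduces the main theorem. In the last section we determine when the continuous principal series on projective space is irreducible under a principal congruence subgroup. We do not treat non-split groups or the small primes excluded below, and we make no claim about $p$-adic groups.

Throughout, $L$ is a finite extension of $\mathbb Q_p$ with integers $o$, prime element $\varpi$ and residue field $k$. We put $O=\mathbb F_q[[t]]$ and $F=\mathbb F_q((t))$, where $q$ is a power of $p$. We fix a split, simply connected, almost simple group $\mathbf G$ over $\mathbb F_q$, and write $Z$ for the centre of $\mathbf G(F)$. We assume that

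> $p\neq2$ unless $\mathbf G$ is simply laced of rank $\ge2$, and $p\ne3$ if $\mathbf G$ is of type $G_2$.

For a profinite group $H$ we put $L[[H]]=L\otimes_o o[[H]]$. An ideal in $L[[H]]$ is *closed* if its intersection with $o[[H]]$ is closed. The augmentation ideal of $k[[H]]$ is denoted by $\omega(H)$, and $H$ acts *nilpotently* on a module if a power of $\omega(H)$ kills it. A product of closed ideals, or of a closed ideal and a compact module, always means the closure of that product.

## 1. Dilations of a root group

In this and the next section we assume that $L$ contains a primitive $p$-th root of unity $\zeta$ and that $\mathbb F_q\subseteq k$. The letter $\sigma$ runs through the embeddings $\mathbb F_q\to k$. For $x=\sum x_it^i\in O$ we put $x^\sigma(z)=\sum\sigma(x_i)z^i$.

Fix $n\ge1$. Let $U$ be the additive group $t^nO$, whose elements we write as $[x]$ inside group rings. The group $D=1+t^nO$ acts on $U$ by multiplication, and $*$ denotes the induced action on group rings. Put $\omega=\omega(U)$, $\Lambda^m=\omega^m/\omega^{m+1}$ and $\Lambda=\bigoplus_m\Lambda^m$.

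The space $\Lambda^1=U\widehat\otimes_{\mathbb F_p}k$ has a topological basis of *letters* $e_{\sigma,i}$, $i\ge n$, in which the class of $[x]-1$ is $\sum_{\sigma,i}\sigma(x_i)e_{\sigma,i}$. Since $U$ is elementary abelian, we have $e_{\sigma,i}^p=0$, and the monomials of degree $m$ with exponents $<p$ form a topological basis of $\Lambda^m$. An element $a\in D$ acts by $e_{\sigma,i}\mapsto\sum_j\sigma(a_j)e_{\sigma,i+j}$. The *weight* of a monomial is the sum of its indices $i$.

We view $f\in k[[U]]$ as a measure and define its moments
$$\mu_m^\sigma(f)=\int_U x^\sigma(z_1)\cdots x^\sigma(z_m)\,df(x)\ \in\ k[[z_1,\dots,z_m]].$$
The polynomials in the $\sigma(x_i)$ exhaust the locally constant functions on $U$. Hence, for fixed $\sigma$, a nonzero $f$ has a nonzero moment. The map $\mu^\sigma_m$ kills $\omega^{m+1}$, and
$$\mu^\sigma_m\Big(\prod_{j=1}^m([y_j]-1)\Big)=\sum_{\pi\in S_m}\prod_{j=1}^m y_{\pi(j)}^\sigma(z_j).\tag{1}$$
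On $\Lambda^m$ it therefore turns weight into total degree, and it kills every monomial containing a letter $e_{\tau,i}$ with $\tau\neq\sigma$. By (1) the element
$$\xi_m=\prod_{j=1}^m([t^{n+j}]-1)$$
satisfies $\mu^\sigma_m(\xi_m)\ne0$ for all $\sigma$.

**Lemma 1.1:** *Let $\mathfrak b=\bigoplus\mathfrak b_m$ be a $D$-stable graded ideal of $\Lambda$ with all $\mathfrak b_m$ closed. Suppose that for each $\sigma$ there are $m\geq1$ and $b\in\mathfrak b_m$ with $\mu_m^\sigma(b)\ne0$. Then $\mathfrak b_M=\Lambda^M$ for large $M$.*

Proof: Let $\mathrm{in}(b)$ denote the component of lowest weight of $b$. These components span an ideal $\mathrm{in}(\mathfrak b)$ in the truncated polynomial ring on the letters. As $\mathfrak b_M$ is closed, it suffices to show that $\mathrm{in}(\mathfrak b)$ contains all monomials of large degree. We fix $\sigma$ and prove that it contains all monomials with sufficiently many $\sigma$-letters.

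For $N\geq n$ let $\partial_{\tau,N}$ be the derivation which sends $e_{\tau,i}$ to $e_{\tau,i+N}$ and kills the other letters. For $c\in\mathbb F_q$ the element $1+ct^N$ acts as $1+\sum_\tau\tau(c)\partial_{\tau,N}$, up to terms raising the weight by at least $2N$. The embeddings $\tau$ are linearly independent. So some $\theta_N\in k[D]$ acts as $\partial_N:=\partial_{\sigma,N}$ up to such terms. In particular $\mathrm{in}(\mathfrak b)$ is stable under $\partial_N$.

We first find a nonzero element of $\mathrm{in}(\mathfrak b)$ involving only $\sigma$-letters. Take $m$ and $b$ as in the statement and put
$$\Theta=\det(\theta_{N+i+j})_{0\le i,j<m},\qquad H=\det(\partial_{N+i+j})_{0\le i,j<m}.$$
Then $\Theta-H$ raises the weight by at least $(m+1)N$. If we represent a product of $r$ $\sigma$-letters by a monomial in $z_1,\dots,z_r$, then $\partial_N$ becomes multiplication by $z_1^N+\dots+z_r^N$. Hence $H$ is zero for $r<m$, and for $r=m$ it is multiplication by
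$$(z_1\cdots z_m)^N\prod_{i<j}(z_i-z_j)^2 .$$
So $Hb$ involves only $\sigma$-letters. Applying $\mu^\sigma_m$, we see that it has a nonzero component of weight at most $mN+C$, with $C$ independent of $N$. For a fixed $N>C$ the element $\varphi=\mathrm{in}(\Theta*b)=\mathrm{in}(Hb)$ is as required.

Let $c$ be the largest index occurring in $\varphi$. We compare monomials with equally many $\sigma$-letters by the lexicographic order of their increasing sequences of $\sigma$-indices. This comparison is compatible with multiplication. Among all sequences $(a_1,\dots,a_m)$, increasing or not, such that $e_{\sigma,a_1}\cdots e_{\sigma,a_m}$ occurs in $\varphi$, take the lexicographically largest. Given indices with $i_1>2c$ and $i_{j+1}-i_j>2c$, consider
$$\partial_{i_1-a_1}\cdots\partial_{i_m-a_m}\varphi\ \in\ \mathrm{in}(\mathfrak b).$$
A term in which some letter is not differentiated contains an index $\le c$. The other terms have increasing index sequences $(i_j-a_j+b_j)_j$, where $e_{\sigma,b_1}\cdots e_{\sigma,b_m}$ occurs in $\varphi$. So the largest monomial is $e_{\sigma,i_1}\cdots e_{\sigma,i_m}$. Its coefficient is a nonzero coefficient of $\varphi$ times factorials of numbers $<p$, and so is nonzero.

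Since exponents are $<p$, every monomial with sufficiently many $\sigma$-letters is divisible by such a product. It is therefore congruent modulo $\mathrm{in}(\mathfrak b)$ to a combination of smaller monomials with the same weight and the same number of $\sigma$-letters. There are only finitely many of these, and we conclude by induction.

**Proposition 1.2:** *Let $\Sigma$ be a pro-$p$ group containing $U$ in its centre, put $\mathfrak m=\omega(\Sigma)$, and let $E=k[[\Sigma]]v$ be a cyclic compact module. Suppose that:*

*i. for every $a\in D$, multiplication by $a$ extends to an automorphism of $\Sigma$ preserving the annihilator of $v$;*

*ii. for every $\sigma$ there are $m\ge1$ and $x\in\omega^m$ with $\mu^\sigma_m(x)\neq0$ and $xv\in\mathfrak m\omega^mE$.*

*Then $U$ acts nilpotently on $E$.*

Proof: The maps $\Lambda^m\to\omega^mE/\mathfrak m\omega^mE$, $x\mapsto xv$, are surjective. Their kernels form an ideal to which Lemma 1.1 applies. So $\omega^ME=\mathfrak m\omega^ME$ for some $M$, and $\omega^ME=0$ by Nakayama's lemma for compact modules.

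We will verify condition ii. by counting dimensions. Let $D_0\subseteq D\cap\mathbb F_p(t)$ be the abstract group generated by the $1+t^N$ with $N\ge2n$. For a $k[D_0]$-module $W$ let $\delta(W)$ be the Gelfand–Kirillov dimension of the image of $k[D_0]$ in $\mathrm{End}_k(W)$. This image is commutative, so $\delta(W)$ is also the maximal number of algebraically independent elements in it ([KL] Chap. 4).

**Definition:** *The module $W$ is called small if $\delta(W)<\infty$.*

Nilpotent ideals do not affect $\delta$. So if $W$ has a finite filtration, then $\delta(W)$ is the maximum of the values on the layers. The function $\delta$ is subadditive on completed tensor products, and the conjugation action on $\mathrm{End}_k(W)$ has $\delta\le2\delta(W)$.

If $a\in D_0$ acts on $U$ as multiplication by $a^h$, for an integer $h$, then it acts on $\Lambda^j$ through $\prod_i a(z_i)^h\in k(z_1,\dots,z_j)$. Hence
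$$\delta(k[[U]]/\omega^m)<m.\tag{2}$$

**Lemma 1.3:** *Let $D_0$ act on $U$ through $a\mapsto a^h$ with $h\ne0$, and let $\delta(W)<m$. There are $\Theta\in k[D_0]$ and $0\neq c\in k[[z_1,\dots,z_m]]$ such that $\Theta W=0$ and $\mu^\sigma_m(\Theta*f)=c\,\mu^\sigma_m(f)$ for all $f$ and $\sigma$.*

Proof: Choose distinct $N_1,\dots,N_m\geq2n$ prime to $p$, and put $c_j=\prod_i(1+z_i^{N_j})$. The Jacobian of $c_1,\dots,c_m$ has the nonzero lowest term $N_1\cdots N_m\det(z_i^{N_j-1})$. So the $c_j$, and with them the $c_j^h$, are algebraically independent. By assumption there is a nonzero polynomial $Q$ such that $\Theta=Q([1+t^{N_1}],\dots,[1+t^{N_m}])$ kills $W$. Take $c=Q(c_1^h,\dots,c_m^h)$.

**Lemma 1.4:** *Let $D_0$ act on $U$ through $a\mapsto a^h$ with $h\neq0$. Let $E=E^0\supseteq E^1\supseteq\cdots$ be $o[U\rtimes D_0]$-modules with $\varpi E^s\subseteq E^{s+1}$, and suppose that $\mathrm{gr}\,E=\bigoplus_s E^s/E^{s+1}$ is small. Then there is an $m\geq 1$ with the following property. For every $r$ there is an $x\in o[U]$ with $xE\subseteq E^r$ whose reduction $\bar x$ lies in $\omega^m$ and satisfies $\mu^\sigma_m(\bar x)\ne0$ for all $\sigma$.*

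Proof: Apply Lemma 1.3 to $W=\mathrm{End}_k(\mathrm{gr}\,E)$ and lift $\Theta$ to $o[D_0]$. If $y\in o[U]$ raises the filtration by $j$, it induces an element of $W$ of degree $j$. Hence $\Theta*y$ raises the filtration by $j+1$. Take $x=\Theta^r*\xi_m$.

**Corollary 1.5:** *Let $\Sigma'$ be an abelian pro-$p$ group and $\mathfrak a\subseteq k[[U\times\Sigma']]$ a closed ideal. Suppose that:*

*i. for each $a\in D$, the ideal $\mathfrak a$ is stable under an automorphism of the form $(x,y)\mapsto(ax,a'(y))$;*

*ii. for some $h\neq0$, it is stable under all $(x,y)\mapsto(a^hx,y)$ with $a\in D_0$;*

*iii. its image in $k[[U]]$ is nonzero.*

*Then $\mathfrak a$ contains a power of $\omega$.*

Proof: Put $\Sigma=U\times\Sigma'$. Let $f\in\mathfrak a$ have image $f_0\ne0$ in $k[[U]]$. Given $\sigma$, choose $m$ with $\mu^\sigma_m(f_0)\ne0$. If $m=0$, then $f$ is a unit. Otherwise (2) and Lemma 1.3 provide a $\Theta$ killing $k[[U]]/\omega^m$. Then $\Theta*f$ lies in $\mathfrak a\cap\omega^mk[[\Sigma]]$. Modulo $\omega(\Sigma)\omega^m$ it is congruent to $x=\Theta*f_0\in\omega^m$, and $\mu_m^\sigma(x)\neq0$. Now apply Prop. 1.2 to $k[[\Sigma]]/\mathfrak a$.

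The next result is the source of the rigidity in characteristic zero.

**Proposition 1.6:** *Let $D_0$ act on $U$ through $a\mapsto a^h$ with $h\ne0$. Let $A$ be an $o[U\rtimes D_0]$-module which is $o$-torsionfree and $\varpi$-adically separated. Suppose that $A/\varpi A$ is small and that the annihilator of $A$ in $o[U]$ is $D$-stable. Then an open subgroup of $U$ acts trivially on $A$.*

Proof: Suppose not. We first show that every character of every finite subgroup $U'\subseteq U$ occurs in $A\otimes L$.

Let $B$ be the image of $L[U]$ in $\mathrm{End}_L(A\otimes L)$. It is a directed union of finite products of copies of $L$, so the homomorphisms $B\to L$ separate its elements. They form a $D$-stable set $\mathcal X$ of characters $U\to\langle\zeta\rangle$, not necessarily continuous.

Choose $j$ such that $t^jO\subseteq st^nO$ for all $0\ne s\in U'$. By assumption some $\psi\in\mathcal X$ is nontrivial on $t^jO$. The characters $s\mapsto\psi(bs)$, for $b\in t^nO$, form a group which separates the points of $U'$. Hence they give all characters of $U'$. So do the characters $s\mapsto\psi((1+b)s)$, and these lie in $\mathcal X$. This proves the claim.

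Now apply Lemma 1.4 to the filtration $\varpi^sA$. Choose $r$ such that $(\zeta-1)^m\varpi$ divides $\varpi^r$, and let $x=\sum_s x_s[s]$ be the resulting element. Its support generates a finite subgroup $U'$. Every character $\eta$ of $U'$ has an eigenvector in $A\setminus\varpi A$. Since $xA\subseteq\varpi^rA$, we get $\sum_sx_s\eta(s)\in\varpi^ro$.

For any homomorphisms $\ell_1,\dots,\ell_m:U\to\mathbb F_p$ it follows that
$$\sum_s x_s\prod_{i=1}^m(\zeta^{\ell_i(s)}-1)\in\varpi^ro .$$
Dividing by $(\zeta-1)^m$ and reducing modulo $\varpi$ gives $\sum_s\bar x_s\ell_1(s)\cdots\ell_m(s)=0$. The coefficients of $\mu^\sigma_m(\bar x)$ are $k$-linear combinations of such sums. So $\mu^\sigma_m(\bar x)=0$, which is a contradiction.

## 2. Root groups modulo $p$

Let $K_n$ be the kernel of $\mathbf G(O)\to\mathbf G(O/t^n)$. We fix a split maximal torus, a system of positive roots and root homomorphisms $u_\alpha$. Multiplication gives a homeomorphism
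$$U^-\times T\times U^+\xrightarrow{\ \sim\ } K_n ,$$
where the factors are the intersections of $K_n$ with the torus and with the two maximal unipotent subgroups $\mathbf U^\pm$. We identify each $U_\alpha=u_\alpha(t^nO)$ with the group $U$ of section 1.

Our assumption on $p$ has two consequences (see [Ste] for the commutator formula).

- If $\alpha$, $\gamma$ and $\alpha+\gamma$ are roots, the structure constant $N_{\alpha,\gamma}$ is prime to $p$.
- Every root $\alpha$ pairs with some cocharacter to a number prime to $p$. Hence $\alpha(T)=D$.

**Lemma 2.1:** *Let $E$ be a compact $k[[K_n]]$-module on which $U_{-\alpha}$ acts nilpotently. Then $U_\alpha$ acts nilpotently, and $E$ is small for the action of $D_0$ through the coroot $\alpha^\vee$.*

Proof: We work in the subgroup $SL_2(F)$ belonging to $\alpha$. Write $u^\pm$ for the elementary matrices. For $a,y\in F^\times$ we have
$$\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}=u^-(-ya^{-1})\;u^+\Big(\frac{a-1}{y}\Big)\;u^-(y)\;u^+\Big(\frac{a^{-1}-1}{y}\Big).\tag{3}$$

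We use the following count. Let $a$ run through the words of length $\le\ell$ in a fixed finite subset of $D_0$. The elements $1,a,a^{-1}$ then lie in an $\mathbb F_p$-space of dimension $O(\ell)$. On the other hand, if $\omega^N$ kills a module, the operators coming from a subgroup of $U$ of rank $r$ span a space of dimension at most $(r+1)^N$. Consider a product of $s$ such operators whose parameters are fixed $F$-linear combinations of $1,a,a^{-1}$. As $a$ varies, these products span a space of dimension $O(\ell^{sN})$.

Let $\omega(U_{-\alpha})^NE=0$. The same then holds for the conjugate of $U_{-\alpha}$ by $u_\alpha(t^n)$. These two groups and $U_\alpha$ fix three distinct lines in $F^2$. In a suitable basis the first two are lower and upper triangular, respectively, and $u_\alpha(F)$ consists of the matrices
$$g(a)=\begin{pmatrix}a&1-a\\a-1&2-a\end{pmatrix}.$$
For $a\neq0$ we have
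$$g(a)=u^-(1-a^{-1})\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}u^+(a^{-1}-1).$$
Insert (3) with a fixed small $y$. For $a$ close to $1$ all six factors lie in $K_n$. Now take words in $6N+1$ multiplicatively independent elements of $D_0$ close to $1$. By the count, the operators $g(a)$ on $E$ are linearly dependent. So the annihilator of $E$ in $k[[U_\alpha]]$ is nonzero. It is closed and $T$-stable, and hence contains a power of $\omega(U_\alpha)$ by Cor. 1.5.

Finally, apply the count to (3) in the original basis with $y=t^n$. This shows that $E$ is small.

**Lemma 2.2:** *Let $X=(t^nO)^d$, and let $\Psi$ be a power series over $\mathbb F_q$ in $e+d$ variables. Suppose that the maps $\Psi_y=\Psi(y,\cdot):X\to O$, for $y\in(t^nO)^e$, separate the points of $X$. Then a $k$-valued measure $f$ on $X$ whose images under all $\Psi_y$ vanish is zero.*

Proof: Suppose first that $Q\in k[[z_1,\dots,z_m,Y_1,\dots,Y_m]]$ vanishes under the substitutions $Y_i=z_i^N$ for all large $N$. We claim that $Q=0$. Otherwise consider the monomials $z^bY^c$ of $Q$ with $|c|$ minimal and, subject to this, with $|b|$ minimal. For $N>|b|$ they become pairwise distinct monomials, and all other terms acquire a larger degree. This is a contradiction.

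Now take $m$ tuples $Y^{(1)},\dots,Y^{(m)}$ of $e$ variables each, and put
$$P=\int_X\prod_{i=1}^m\Psi\big(Y^{(i)},x(z_i)\big)\,df(x).$$
By hypothesis $P$ vanishes under the substitutions $Y^{(i)}=y(z_i)$, for all $y\in(t^nO)^e$. Applying the claim to one coordinate of $y$ at a time, we get $P=0$.

We may therefore substitute $Y^{(i)}=y^{(i)}(z_i)$ with *different* points $y^{(i)}$. Comparing coefficients, we see that $f$ kills the unital algebra generated by the functions
$$x\longmapsto\text{the coefficient of }t^j\text{ in }\Psi_y(x).$$
This algebra of locally constant functions separates points, so it contains all locally constant functions.

Until the end of Prop. 2.4, let $A=k[[K_n]]/I$, where $I$ is a nonzero closed two-sided ideal. In every quotient of $A$ we write $v$ for the class of $1$.

**Lemma 2.3:** *Every root group acts nilpotently on the left module $Y=A/A\,\omega(U^+)$.*

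Proof: By Lemma 2.1 it suffices to treat negative roots. Let $U^-$ act on $Y$ from the left and $T$ from the right. Then $v$ generates $Y$ over $k[[U^-\times T]]$. In addition $T$ acts on $Y$ by conjugation, and this action fixes $v$.

List the negative roots $\beta_1,\beta_2,\dots$ in order of decreasing absolute height. Put $Z_i=U_{\beta_1}\cdots U_{\beta_i}$ and $E_i=Y/\omega(Z_i)Y$, so that $E_0=Y$. The group $Z_i$ is normal in $U^-$, and $U_{\beta_i}$ is central in $U^-/Z_{i-1}$. Let $i_0$ be the number of negative roots of absolute height $>1$. We prove the following by descending induction on $i\le i_0$:

(a) every negative root group acts nilpotently on $E_i$;

(b) for every cocharacter $\lambda$, the module $E_i$ is small for conjugation by $\lambda(D_0)$.

The module $E_{i_0}$ is the quotient of $k[[\prod_\alpha U_{-\alpha}\times T]]$ by the image $\mathfrak a$ of $I$, where $\alpha$ runs through the simple roots. Fix $\alpha$ and let $\psi:K_n\to U_{-\alpha}$ be the corresponding coordinate. It is given by a nonconstant rational function on $\mathbf G$ which is defined over $\mathbb F_q$ and regular at $1$.

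The maps $g\mapsto\psi(g'gg'')$, for $g',g''\in K_n$, separate the points of $K_n$. Indeed, suppose they agree on $g_1$ and $g_2$. Then $h=g_1g_2^{-1}$ satisfies $\psi(g'hg'')=\psi(g'g'')$ for all $g',g''\in K_n$. By Zariski density this is an identity of rational functions on $\mathbf G\times\mathbf G$. The $h\in\mathbf G(\bar F)$ satisfying it form a proper normal subgroup, which must be central. As $K_n\cap Z=1$, we get $g_1=g_2$.

The coordinates of the big cell identify $K_n$ with $(t^nO)^{\dim\mathbf G}$, and in them $\psi(g'gg'')$ is a power series over $\mathbb F_q$. Lemma 2.2 therefore shows that $\psi_*(I)\ne0$. This is condition iii. of Cor. 1.5 for $U_{-\alpha}$. Conjugation by $T$ gives condition i., and a multiple of the fundamental coweight of $\alpha$ gives condition ii. So (a) holds for $i=i_0$, and (b) follows from (2).

Now assume (a) and (b) for some $i$ with $1\le i\le i_0$. Put $\beta=\beta_i$, $E=E_{i-1}$ and $E^s=\omega(U_\beta)^sE$. Each layer $E^s/E^{s+1}$ is a quotient of $\Lambda^s\widehat\otimes E_i$, with $U^-$ acting on the second factor. It is therefore enough to show that $E^s=0$ for large $s$.

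Write $\beta=\alpha+\gamma$ with negative roots $\alpha$ and $\gamma$. Choose a cocharacter $\lambda$ with $\langle\beta,\lambda\rangle=0$ and $\langle\alpha,\lambda\rangle\ne0$. Then $\lambda(D_0)$ acts trivially on every $\Lambda^s$, so $\mathrm{gr}\,E$ is small by (b). Lemma 1.4, applied to $U_\alpha$, gives an $m$ and a finite sum $x=\sum_sx_su_\alpha(s)$ with
$$xE\subseteq E^{m+1}\qquad\text{and}\qquad\mu^\sigma_m(x)\ne0\ \text{ for all }\sigma.$$
Modulo $Z_{i-1}$ we have
$$u_\gamma(y)u_\alpha(s)u_\gamma(y)^{-1}=u_\alpha(s)u_\beta(csy)\qquad\text{with } c\in\mathbb F_p^\times.$$
We apply $\prod_{j=1}^m(\mathrm{Ad}\,u_\gamma(t^{n+j})-1)$ to $x$ and find that
$$\sum_sx_s\,u_\alpha(s)\prod_{j=1}^m\big(u_\beta(cst^{n+j})-1\big)$$
also maps $E$ into $E^{m+1}$. Let $x'\in\omega(U_\beta)^m$ be obtained from this sum by omitting the factors $u_\alpha(s)$. Then $x'v\in\omega(U^-)E^m$, and by (1)
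$$\mu^\sigma_m(x')=c^m\,\mu_m^\sigma(x)\,\mu^\sigma_m(\xi_m)\neq0 .$$
Prop. 1.2, with $\Sigma=(U^-/Z_{i-1})\times T$, now shows that $U_\beta$ acts nilpotently on $E$.

**Proposition 2.4:** *Every root group acts nilpotently on $A$. In other words, $I$ contains a power of each $\omega(U_\alpha)$.*

Proof: List the positive roots $\gamma_1,\gamma_2,\dots$ in order of decreasing height, and put
$$Y_j=A/A\,\omega(U_{\gamma_1}\cdots U_{\gamma_j}).$$
Then $Y_0=A$, and the last of these modules is $Y$. We show by descending induction that all root groups act nilpotently from the left on $Y_j$. Lemma 2.3 starts the induction.

Assume the assertion for $Y_j$, and put $\beta=\gamma_j$ and $E=Y_{j-1}$. The group $U_\beta$ also acts on $E$ from the right. Put $E^s=E\,\omega(U_\beta)^s$. As a left module, $E^s/E^{s+1}$ is a quotient of $Y_j\widehat\otimes\Lambda^s$, so it is killed by the annihilator of $Y_j$. Again it suffices to show that the filtration is finite.

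By Lemma 2.1, $\mathrm{gr}\,E$ is small for the left action of $\beta^\vee(D_0)$. Lemma 1.4, applied to the *left* action of $U_\beta$, gives an $x\in\omega(U_\beta)^m$ with $xE\subseteq E^{m+1}$ and all $\mu^\sigma_m(x)\ne0$. Since $v$ is the class of $1$, we have
$$vx=xv\in E^{m+1}.$$
So Prop. 1.2 applies to the *right* action of $U_\beta$, with $\Sigma=K_n\times U_\beta$. Its condition i. is provided by conjugation with $T$. Hence $E^s=0$ for large $s$.

**Corollary 2.5:** *Let $K\subseteq\mathbf G(F)$ be a compact open subgroup with $K\cap Z=1$, and let $I$ be a nonzero closed two-sided ideal of $k[[K]]$. Then $I\cap k[[K_n]]\neq0$ for all large $n$.*

Proof: For principal congruence subgroups this follows from Prop. 2.4. Any $K$ has an open normal subgroup contained in $\mathbf G(O)$, which in turn has a principal congruence subgroup as a normal subgroup. So we may assume the assertion for an open normal subgroup $K'$ of $K$, and we must show that $I\cap k[[K']]\ne0$.

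Suppose this intersection is zero. Choose a set $S$ of cosets of $K'$, of least cardinality, which supports a nonzero element of $I$. After translation, $S$ contains $K'$ and some other coset $K'g$. By minimality, the elements of $I$ supported on $S$ project injectively to each coset in $S$. We obtain a nonzero closed ideal $J\subseteq k[[K']]$ and an injective map of $k[[K']]$-bimodules
$$\phi:J\longrightarrow k[[K']]g.$$
Take $n$ large, so that $K_n\subseteq K'$, and let $\theta$ be the highest root. By the assumption on $K'$ and Prop. 2.4, there are nonzero $x\in J\cap k[[U_\theta]]$ and $y\in J\cap k[[U_{-\theta}]]$.

A $k$-valued measure invariant under a pro-$p$ group $H$ is supported on the closure of the set of points with open stabilizer. To see this, let $W$ be a compact open set containing no such point, and let $H'$ be its stabilizer, which is open. By compactness, $H'$ fixes no member of a sufficiently fine $H'$-stable partition of $W$. All orbits of members then have cardinality divisible by $p$, so $W$ has measure zero.

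The element $x$ commutes with $U^+$, and hence so does $\phi(x)$. An element of $\mathbf G(F)$ centralizing an open subgroup of $U^+$ centralizes $\mathbf U^+$, and so lies in $Z\mathbf U^+(F)$. Thus $\phi(x)$ is supported on $Z\mathbf U^+(F)$. In the same way $\phi(y)$ is supported on $Z\mathbf U^-(F)$. Therefore $\phi(xy)=\phi(x)y=x\phi(y)$ is supported on
$$Z\,\mathbf U^+(F)\,U_{-\theta}\ \cap\ Z\,U_\theta\,\mathbf U^-(F)\ =\ Z\,U_\theta U_{-\theta}\ \subseteq\ ZK'.$$
Since $K\cap Z=1$, this set does not meet $K'g$. So $\phi(xy)=0$. But $xy\ne0$ and $\phi$ is injective, which is a contradiction.

## 3. Ideals and Banach representations

From now on $L$ is again an arbitrary finite extension of $\mathbb Q_p$. Let $K\subseteq\mathbf G(F)$ be a compact open subgroup with $K\cap Z=1$. Since $Z$ has order prime to $p$, every open pro-$p$ subgroup satisfies this condition.

**Theorem 3.1:** *Every nonzero closed two-sided ideal of $L[[K]]$ contains the kernel of $L[[K]]\to L[K/K']$ for some open normal subgroup $K'$. In particular it has finite codimension.*

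Proof: We may enlarge $L$ so that the assumptions of section 1 hold. Let $I$ be the intersection of the given ideal with $o[[K]]$, and put $A=o[[K]]/I$. This is a compact torsionfree $o$-module. Since $I\neq0$ and $A$ is torsionfree, $I$ has nonzero image in $k[[K]]$.

Fix a large $n$. By Cor. 2.5 and Prop. 2.4, all root groups of $K_n$ act nilpotently on $A/\varpi A$. By Lemma 2.1, this module is small for each $\alpha^\vee(D_0)$. The annihilator of $A$ in $o[U_\alpha]$ is $T$-stable, hence $D$-stable. Prop. 1.6, with $h=2$, now shows that for some $j$ all the groups $u_\alpha(t^jO)$ act trivially on $A$.

By (3) the groups $\alpha^\vee(1+t^{2j}O)$ act trivially as well. As $\mathbf G$ is simply connected, it follows that $K_{2j}$ acts trivially. We take for $K'$ the kernel of the action of $K$ on $A$.

**Corollary 3.2:** *The nonzero closed two-sided ideals of $L[[K]]$ are exactly the annihilators of the finite sets of irreducible smooth $L$-representations of $K$. The closed prime ideals are zero and the annihilators of the single irreducible smooth representations.*

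Proof: The algebras $L[K/K']$ are semisimple, so it only remains to see that zero is prime. Suppose that $JJ'=0$ with nonzero two-sided ideals $J$ and $J'$. Replacing them by annihilators, we may assume that both are closed. Then both contain $g-1$ for some $g\ne1$ in $K$. But $(g-1)^2\neq0$.

By [ST] §2, a continuous representation of a profinite group on an $L$-Banach space extends to a separately continuous action of its Iwasawa algebra. The annihilator of such a representation is therefore a closed ideal.

**Corollary 3.3:**

*i. An $L$-Banach representation of $K$ either factors through a finite quotient of $K$ or is a faithful $L[[K]]$-module;*

*ii. an $L$-Banach representation of $\mathbf G(F)$ with nontrivial action is a faithful $L[[K]]$-module.*

Proof: The first assertion is immediate from Thm. 3.1. For the second, note that the conjugates of any open subgroup contain all $u_\alpha(F)$, and hence generate $\mathbf G(F)$.

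Neither admissibility nor unitarity is required here.

**Corollary 3.4:** *Let $C$ be a closed subspace of the Banach space $C(K,L)$ of continuous functions, stable under left and right translations. Then either $C=C(K,L)$, or $C$ is a finite dimensional space of locally constant functions. In particular, each of the following sets spans a dense subspace of $C(K,L)$:*

*i. the matrix coefficients of any infinite set of pairwise nonisomorphic irreducible smooth representations;*

*ii. the two-sided translates of any continuous function which is not locally constant.*

Proof: The continuous dual of $C(K,L)$ is $L[[K]]$, and the measures vanishing on $C$ form a closed two-sided ideal. If $C$ is proper, this ideal is nonzero by Hahn–Banach. Then Thm. 3.1 gives $C\subseteq C(K/K',L)$.

## 4. The group $SL_d$

Let $\mathbf G=SL_d$ with $d\ge2$, where $p$ is odd if $d=2$, and let $n\geq1$ be arbitrary. Let $P\subseteq K_n$ be the stabilizer of the line through the first basis vector. We view a continuous character $\chi:1+t^nO\to o^\times$ as a character of $P$ by evaluating it on the upper left entry. The group $K_n$ acts by left translations on the Banach space
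$$\mathrm{Ind}(\chi)=\{\varphi\in C(K_n,L):\ \varphi(gb)=\chi(b)\varphi(g)\ \text{ for all } g\in K_n,\ b\in P\}.$$
The group $1+t^nO$ is an infinite product of copies of $\mathbb Z_p$, so there are many $\chi$ which are not locally constant.

**Theorem 4.1:** *The representation $\mathrm{Ind}(\chi)$ is topologically irreducible if and only if $\chi$ is not locally constant.*

Proof: If $\chi$ is locally constant, then for large $j$ the $K_j$-invariants form a nonzero finite dimensional subrepresentation.

Conversely, let $\Pi$ be a nonzero proper closed subrepresentation. We may enlarge $L$ as before. Let $V=U_1\times\dots\times U_{d-1}$ be the product of the root groups in the first column. Since $K_n=VP$ with $V\cap P=1$, restriction identifies $\mathrm{Ind}(\chi)$ with $C(V,L)$. The measures in $o[[V]]$ vanishing on $\Pi$ form a nonzero closed ideal $\mathfrak a$, and $A=o[[V]]/\mathfrak a$ is torsionfree. So the image $\bar{\mathfrak a}$ of $\mathfrak a$ in $k[[V]]$ is nonzero.

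A block diagonal matrix in $K_n$, with blocks of size $1$ and $d-1$, acts on $C(V,L)$ by conjugation up to a scalar. Hence $\mathfrak a$ is stable under conjugation by these matrices. For fixed $i$, composing such conjugations with the projection to $U_i$ gives in particular all maps
$$x\longmapsto x_i+\sum_{j\ne i}y_jx_j,\qquad y_j\in t^nO .$$
These maps separate the points of $V$. By Lemma 2.2, $\bar{\mathfrak a}$ has nonzero image in each $k[[U_i]]$.

There is a cocharacter acting on $U_i$ through $a\mapsto a^d$ and trivially on the other factors. So Cor. 1.5 shows that $U_i$ acts nilpotently on $A/\varpi A$, and by (2) this module is small for that cocharacter. By Prop. 1.6, an open subgroup of each $U_i$ acts trivially on $A$. Hence $A$ has finite rank, and $\Pi$ is finite dimensional.

By Cor. 3.3, an open subgroup of $K_n$ acts trivially on $\Pi$. So $\mathrm{Ind}(\chi)$ contains a nonzero locally constant function, which forces $\chi$ to be locally constant.

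## References

[AW] Ardakov, K., Wadsley, S.: Verma modules for Iwasawa algebras are faithful. Münster J. Math. 7 (2014); arXiv:1308.5104

[BS] Biswal, R., Sierra, S.J.: Ideals in enveloping algebras of affine Kac–Moody algebras. arXiv:2112.08334

[CDP] Colmez, P., Dospinescu, G., Paškūnas, V.: The $p$-adic local Langlands correspondence for $GL_2(\mathbb Q_p)$. Camb. J. Math. 2, 1–47 (2014)

[IS] Iyudu, N.K., Sierra, S.J.: Enveloping algebras with just infinite Gelfand–Kirillov dimension. arXiv:1905.07507

[KL] Krause, G.R., Lenagan, T.H.: Growth of Algebras and Gelfand–Kirillov Dimension, revised edition. Providence: AMS 2000

[Man] Mann, S.: Faithfulness of highest-weight modules for Iwasawa algebras. Preprint

[PS] Petukhov, A.V., Sierra, S.J.: Ideals in enveloping algebras of loop algebras. arXiv:2610.22040

[ST] Schneider, P., Teitelbaum, J.: Banach space representations and Iwasawa theory. Israel J. Math. 127, 359–380 (2002)

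[Ste] Steinberg, R.: Lectures on Chevalley Groups. Yale University 1968
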